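\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\wM}{\widetilde M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}

\title[Infinitely many free boundary minimal hypersurfaces]{A short proof of the existence of infinitely many free boundary minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Z. Wang's theorem that every compact Riemannian manifold with smooth boundary, of dimension between 3 and 7, contains infinitely many almost properly embedded free boundary minimal hypersurfaces. Like Wang, we follow A. Song in cutting the manifold and stretching the new boundary, but we stop at a finite amount of stretching. A Sobolev inequality shows that minimal hypersurfaces of bounded area then avoid the stretched part altogether, so min-max theory is needed only on smooth compact manifolds.
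\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background from closed manifolds}
The min-max theory of Almgren \cite{Alm}, Pitts \cite{Pi} and Schoen--Simon \cite{SS} produces an embedded minimal hypersurface in every closed Riemannian manifold of dimension $3\le n+1\le 7$. Yau \cite{Yau} conjectured that a closed three-manifold always contains infinitely many immersed minimal surfaces. Marques--Neves \cite{MN} found infinitely many embedded minimal hypersurfaces under the \emph{Frankel property}, that any two of them intersect, and Irie--Marques--Neves \cite{IMN} did so for generic metrics. Song \cite{Song} treated all metrics. He cuts the manifold down to a core with the Frankel property, attaches cylindrical ends, and develops min-max theory on the resulting non-compact space.

\subsection{The question for manifolds with boundary and the main result}
Li--Zhou \cite{LZ} established the regularity of min-max hypersurfaces with free boundary. These are \emph{almost properly embedded}: their interior may touch the boundary of the ambient manifold. The analogue of Yau's conjecture reads as follows.

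\begin{question}
Are there infinitely many free boundary minimal hypersurfaces in every compact manifold with boundary of dimension $3\le n+1\le 7$?
\end{question}

The Frankel case is in \cite{LZ}, and the generic case is due to Guang--Li--Wang--Zhou \cite{GLWZ}. Wang gave the full answer by adapting Song's method.

\begin{theorem}[Wang \cite{Wang}]\label{thm:main}
Let $(M^{n+1},g)$ be a compact Riemannian manifold with smooth boundary, with $3\le n+1\le 7$. Then $M$ contains infinitely many almost properly embedded free boundary minimal hypersurfaces.
\end{theorem}

Our purpose is to give a simpler proof. No result of \cite{Song} or \cite{Wang} is used. From min-max theory we quote two earlier statements about smooth compact manifolds, Theorems \ref{thm:minmax} and \ref{thm:LZ}.

\subsection{Difficulties and how they are avoided}
The main difficulty in \cite{Song,Wang} is that the manifold with cylindrical ends is non-compact and has only a Lipschitz metric. (The same construction underlies the recent equivariant version \cite{LW}.) In \cite{Wang} it is approximated by manifolds with corners. One must then do min-max on these, control the index, prove that the limit varifold is stationary across the gluing, and apply a strong maximum principle for varifolds with free boundary. We replace all of this by Proposition \ref{prop:confine}: after a finite stretch, every free boundary minimal hypersurface of bounded area already lies where the metric is unchanged. Its proof uses only the first variation formula and the Sobolev inequality.

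The second difficulty is cutting along hypersurfaces that touch $\partial M$. In \cite{Wang} this takes several rounds of cuts, a case analysis of barriers, perturbations of the metric and double covers. We choose the core by an extremal property and solve one obstacle problem, which covers touching, degenerate and one-sided hypersurfaces at once.

Finally, the counting in \cite{Song,Wang} needs a lower bound for the areas of the minimal hypersurfaces in the core, and the asymptotics of the cylindrical widths. With a finite stretch the gaps between our widths are \emph{strictly} larger than the area of each boundary component of the core. The lower bound becomes unnecessary, and an explicit sweepout and the pigeonhole principle finish the proof.

\subsection{Outline of the proof}
Suppose that there are only finitely many free boundary minimal hypersurfaces. We find an open set $U\subset M$ with the Frankel property, bounded by minimal hypersurfaces whose collars in $U$ have mean convex leaves. Let $A$ be the largest of their areas. We stretch the collars and truncate them at successive places, obtaining smooth compact manifolds $N_1\subset N_2\subset\dots\subset N_P$. The $p$-th width $w_p$ of $N_p$ is then a multiple of one of finitely many fixed areas, and
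\[
w_{p+1}>w_p+A,\qquad w_p\le p(A+\eta)+C_\eta .
\]
For small $\eta$ and large $P$ these facts are incompatible.

The plan of cutting, stretching and counting is Song's, and the form of the stretched metric is Wang's. Other borrowed ideas are credited where they appear.

Section \ref{sec:pre} constructs the core. Section \ref{sec:confined} proves the confinement result and the estimates for the widths, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Two routine computations are in Appendix \ref{sec:app}.

\section{Preliminaries on free boundary minimal hypersurfaces}\label{sec:pre}

We may assume that $M$ is connected, and we regard it as a domain in a closed Riemannian manifold $(\wM,g)$. An \emph{FBMH} of $M$ is a compact, connected, smoothly embedded minimal hypersurface $\Sigma\subset M$ whose boundary, possibly empty, lies in $\partial M$, and which meets $\partial M$ orthogonally along $\partial\Sigma$. It is \emph{properly embedded} if $\Sigma\cap\partial M=\partial\Sigma$; this is not required. We write $|\Sigma|$ for the area. The perimeter $\Per(E)$ of a set is always measured in the interior of the ambient manifold.

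We use two standard local facts, valid in any Riemannian manifold $W$ with smooth boundary and $3\le\dim W\le7$.

\begin{itemize}
\item[(R)] Suppose that $E\subset W$ minimizes perimeter in a neighborhood of each point of $W$, with no constraint along $\partial W$. Then $\partial E$, the closure of its reduced boundary in $\Int W$, is a smooth properly embedded minimal hypersurface meeting $\partial W$ orthogonally (\cite{Gr}; see \cite[Theorem 2.2]{SWZ} for this form).
\item[(F)] Each point of a properly embedded FBMH has a neighborhood foliated by minimal hypersurfaces orthogonal to $\partial W$, with the given one as a leaf (\cite[Appendix]{Wh}, \cite[Proposition 26]{ACS}). The unit normal of this foliation is divergence free and tangent to $\partial W$.
\end{itemize}

\emph{For the rest of this section we assume that $M$ has only finitely many FBMHs.}

\subsection{Sides and their foliated collars}
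The unit normal vectors of an FBMH $\Sigma$ form a double cover $\widehat\Sigma$. A \emph{side} of $\Sigma$ is a component $S$ of $\widehat\Sigma$, with the metric induced from $\Sigma$. Thus $\Sigma$ has either one side, or two sides of equal area.

Choose an auxiliary metric on $\wM$ in which $\partial M$ is totally geodesic, and use its exponential map to define
\[
\Psi:\widehat\Sigma\times(-\rho,\rho)\to\wM,\qquad \Psi(\nu,s)=\exp(s\nu).
\]
For small $\rho$ this is an embedding modulo $(\nu,s)\sim(-\nu,-s)$, and its image contains a neighborhood of $\Sigma$ in $M$. Near $\partial\widehat\Sigma\times(-\rho,\rho)$ it is a local diffeomorphism to $M$, as manifolds with boundary. We give $S\times(-\rho,\rho)$ the metric $\Psi^*g$, still written $g$, and identify $S$ with $S\times\{0\}$.

\begin{definition}\label{def:contracting}
A side $S$ is \emph{proper} if $\Psi(\Int S\times(0,r))\subset\Int M$ for some $r>0$. It is \emph{contracting} if it is proper and some neighborhood of $S$ in $S\times[0,\rho)$ has coordinates $(x,t)\in S\times[0,\delta]$, with $S=\{t=0\}$, in which
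\begin{equation}\label{eq:collar}
g=g_t+f^2dt^2,\qquad H:=\frac1{2f}\tr_{g_t}\partial_tg_t>0\quad\text{for }t>0 .
\end{equation}
Here $f=f(x,t)>0$ is smooth, $g_t$ is the metric of the leaf $S\times\{t\}$, and $H$ is its mean curvature. For small $\delta$ the set $\{0<t<\delta\}$ embeds as an open subset of $M$, the \emph{collar} of $S$.
\end{definition}

Since $S$ is minimal, a contracting side satisfies
\begin{equation}\label{eq:H}
0<fH\le Ct\qquad(0<t\le\delta).
\end{equation}
The next lemma is a familiar use of the inverse function theorem; compare \cite{BBN,Song,Wang}.

\begin{lemma}\label{lem:foliation}
Let $S$ be a proper side. Suppose that the graph $\{s=u(x)\}$ has area at least $|S|$ for every smooth positive function $u$ on $S$ with small $C^1$ norm. Then $S$ is contracting.
\end{lemma}

\begin{proof}
Let $\mathcal H(u)$ be the mean curvature of the graph of $u$, and let $\mathcal B(u)$ be the inner product of its unit normal with the unit normal of $\partial S\times(-\rho,\rho)$. Their linearizations at $0$ are the Jacobi operator $L$ and the Robin operator $B$ associated with the second variation of area. Let $\phi>0$ be the first eigenfunction of $L$ under the condition $B\phi=0$, with $\int\phi^2=1$ and eigenvalue $\lambda$. The hypothesis applied to small positive multiples of $\phi$ gives $\lambda\ge0$. Consider
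\[
(u,c)\longmapsto\Big(\mathcal H(u)-c\phi,\ \mathcal B(u),\ \int_Su\phi\Big)
\]
from $C^{2,\alpha}(S)\times\mathbb R$ to $C^{0,\alpha}(S)\times C^{1,\alpha}(\partial S)\times\mathbb R$. Its derivative at the origin is Fredholm of index zero. If $(u,c)$ is in the kernel, pairing $Lu=c\phi$ with $\phi$ gives $c=0$. Then $u=0$, because $u\perp\phi$ and all higher eigenvalues are positive.

By the inverse function theorem and elliptic regularity, there is a smooth family $(u_t,c_t)$ mapped to $(0,0,t)$, with $u_0=0$ and $\partial_tu_t|_{t=0}=\phi$. The graphs of $u_t$, $0\le t\le\delta$, foliate a neighborhood of $S$ in $S\times[0,\rho)$, have free boundary, and have mean curvature $c_t\phi$. As $S$ is proper, every $t>0$ with $c_t=0$ gives a different FBMH of $M$. So, after decreasing $\delta$, $c_t$ has a fixed sign on $(0,\delta]$. It is positive, since otherwise the graphs would have area less than $|S|$. The field $\nabla t/|\nabla t|^2$ is tangent to $\partial S\times[0,\rho)$, and its flow gives the coordinates in \eqref{eq:collar}.
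\end{proof}

\subsection{Area minimizers and the Frankel property}
A side $S$ \emph{faces} a set $U\subset M$ if $\Psi(S\times(0,r))$ meets $U$ for all small $r>0$.

\begin{definition}
Let $\Gamma$ be a union, possibly empty, of pairwise disjoint FBMHs. A component $U$ of $M\setminus\Gamma$ is a \emph{chamber} if every side of $\Gamma$ that faces $U$ is contracting. We write $T$ for the disjoint union of these sides. A \emph{core} is a chamber that contains the least possible number of FBMHs.
\end{definition}

For small $\delta$, the collars of the components of $T$ are disjoint subsets of $U$, and their complement in $U$ is compact. In particular, $T=\emptyset$ only if $U=M$. Since $M$ is a chamber, a core exists. We fix one, $U$.

Let $\Sigma\subset U$ be an FBMH. A component of $U\setminus\Sigma$ contains fewer FBMHs than $U$, so it is not a chamber. Therefore
\begin{equation}\label{eq:star}
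\text{every component of $U\setminus\Sigma$ is faced by a non-contracting side of $\Sigma$.}
\end{equation}
In particular, every FBMH in $U$ has a non-contracting side.

Now let $\Sigma_*$ be a union of pairwise disjoint FBMHs in $U$. Let $\mathcal S$ consist of all sides of $\Sigma_*$ and all components of $T$. We cut $U$ along $\Sigma_*$ and add a strip behind each side, as is done for certain barriers in \cite[\S2.2]{Wang}. For $S\in\mathcal S$ and small $\rho$, put
\[
C_S=S\times(-\rho,0),\qquad W_S=\{(x,s)\in S\times(-\rho,\rho):\ s\le0\ \text{ or }\ \Psi(x,s)\in M\}.
\]
Let $W$ be obtained by gluing each $W_S$ to $U\setminus\Sigma_*$ along $W_S\cap\{s>0\}$, using $\Psi$.

Touching causes no singularity in $W$. Indeed, suppose that $x\in\Int S$ and $\Psi(x,0)\in\partial M$. Near $(x,0)$ the set $\Psi^{-1}(M)$ is either $\{s\le w\}$ with $w\ge0$, or $\{s\ge w\}$ with $w\le0$, for a smooth function $w$ vanishing at $x$. Accordingly, $W_S$ is either $\{s\le w\}$ or a full neighborhood of $(x,0)$. So $W$ is a Riemannian manifold with smooth boundary. The sides in $\mathcal S$ are disjoint hypersurfaces of $W$, and $W\setminus\bigcup_S C_S$ is compact.

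\begin{lemma}\label{lem:minimize}
Let $S\ne S'$ in $\mathcal S$ lie in the same component $W_0$ of $W$. If $S$ is not contracting, then $S'$ is contracting and $|S'|<|S|$.
\end{lemma}

\begin{proof}
Minimize perimeter among the sets in $W_0$ that contain $C_S$ and are disjoint from $C_R$ for all $R\in\mathcal S\setminus\{S\}$. A minimizer exists by compactness and lower semicontinuity. Let $E$ be any minimizer.

\smallskip
\noindent\emph{Step 1: $E$ is locally minimizing without the constraints.}
This is clear away from the sides. Near a point of $S$, apply (F) in $S\times(-\rho,\rho)$ to get a divergence free unit field $X$, normal to $S$ and tangent to $\partial S\times(-\rho,\rho)$. Let $G$ differ from $E$ only in a small neighborhood of this point. Write $G^\pm$ for the traces of $\mathbf 1_G$ on $S$ from $\{\pm s>0\}$, where they are defined. The divergence theorem for $X$ on $C_S\setminus G$ gives
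\[
\int_S(1-G^-)\le\Per(G;C_S).
\]
Since $1-G^+\le(1-G^-)+|G^+-G^-|$ on $S\cap\Int W$, it follows that $\Per(G\cup C_S)\le\Per(G)$. The set $G\cup C_S$ satisfies the constraints, so $\Per(E)\le\Per(G)$. Near the other sides, apply the same argument to complements.

\smallskip
\noindent\emph{Step 2: $\partial E$ is a union of contracting sides.}
By (R), $\partial E$ is a compact, properly embedded, two-sided minimal hypersurface of $W$ with free boundary. It is disjoint from every $C_R$. Let $\Sigma$ be one of its components.

Suppose that $\Sigma$ meets some $R\in\mathcal S$ at a point $y$. If $y\in\partial R$, then $y\in\partial\Sigma$ by properness. If $y\in\Int R$, then $y\in\Int\Sigma$: otherwise $\partial W$ would be tangent to $R$ at $y$ with inner normal $-\partial_s$, and $\Sigma$, being orthogonal to $\partial W$, would enter $C_R$. In both cases $\Sigma$ is tangent to $R$ and lies on one side of it. The strong maximum principle, or Hopf's boundary lemma, shows that they agree near $y$. Hence $\Sigma=R$. So $R$ is properly embedded in $W$, which implies that it is a proper side. Moving this component of $\partial E$ to a small positive graph over $R$ respects the constraints. By Lemma \ref{lem:foliation}, $R$ is contracting.

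If $\Sigma$ met no side, it would be a properly embedded FBMH in $U\setminus\Sigma_*$ that can be moved in both directions. Both of its sides would be contracting by Lemma \ref{lem:foliation}, contrary to \eqref{eq:star}.

\smallskip
\noindent\emph{Step 3: conclusion.}
By Step 2, $S$ is not a component of $\partial E$. Add to $E$ the strips $C_R$ of all components $R$ of $\partial E$. The resulting set contains $C_S$ and has no boundary, so it is all of $W_0$, up to a null set. In particular it contains $C_{S'}$, and so $S'\subset\partial E$. Thus $S'$ is contracting, and
\[
|S'|\le\Per(E)\le\Per(C_S)\le|S|.
\]
If equality held throughout, $C_S$ would also be a minimizer. What we have just proved would give $S'\subset\partial C_S\subset S$, which is false.
\end{proof}

\begin{proposition}\label{prop:frankel}
Any two FBMHs contained in the core $U$ intersect.
\end{proposition}

\begin{proof}
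We first show that no FBMH $\Sigma\subset U$ has a contracting side. Suppose that $S'$ is one. By \eqref{eq:star}, the component of $U\setminus\Sigma$ containing the collar of $S'$ is faced by a non-contracting side $S$ of $\Sigma$. Taking $\Sigma_*=\Sigma$, we see that $S$ and $S'$ lie in one component of $W$. Lemma \ref{lem:minimize} gives $|S'|<|S|$, although both areas equal $|\Sigma|$.

Now suppose that $\Sigma_1,\Sigma_2\subset U$ are disjoint FBMHs, and take $\Sigma_*=\Sigma_1\cup\Sigma_2$. Some arc in $U$ joins $\Sigma_1$ to $\Sigma_2$ and meets $\Sigma_*$ only at its ends. So a side of $\Sigma_1$ and a side of $\Sigma_2$ lie in one component of $W$. Neither is contracting, which contradicts Lemma \ref{lem:minimize}.
\end{proof}

\section{Confined min-max on compact manifolds}\label{sec:confined}

In this section $U$ is a chamber with $T\neq\emptyset$. Let $T_1$ be a component of $T$ of largest area, and put $A=|T_1|$. We extend the collar coordinate to a continuous function $t:U\to(0,\delta]$, equal to $\delta$ outside the collars.

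\subsection{Construction of manifolds with long necks}
Let $0<\eps<\delta$. An \emph{$\eps$-stretching} is a metric $h$ on $U$ that equals $g$ outside the collars and has the form
\[
h=g_t+\theta(t)^2f^2dt^2
\]
on them, where $\theta\ge1$ is smooth and $\theta=1$ on $[\eps,\delta]$. The metrics $h$ and $g$ agree on $\{t\ge\eps\}$, and they induce the same metric on every leaf.

Given $0<a'<a<\eps$, round off the corner of $\{t\ge(a+a')/2\}$. Near the corner this set is the product of $\partial T$ with a quadrant, and we round the quadrant by a convex curve. We obtain a compact connected domain $N$ with smooth boundary such that
\begin{equation}\label{eq:trunc}
\{t\ge a\}\subset N\subset\{t>a'\},\qquad h(\partial_t,\nu_N)\le0\ \text{ on }\partial N\cap\{t<\delta\},
\end{equation}
where $\nu_N$ is the outer normal. We call $N$ a \emph{truncation at $a$}. On $\partial N\cap\{t>a\}$, which is part of $\partial M$, the field $\partial_t$ is tangent.

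\begin{proposition}\label{prop:confine}
For every $\Lambda>0$ there is $\eps_0>0$ with the following property. Let $\eps<\eps_0$, let $h$ be an $\eps$-stretching, and let $N$ be a truncation at $a$, where $\int_a^\eps\theta\,dt\ge1/\eps$. Then every FBMH of $(N,h)$ with area at most $\Lambda$ lies in $\{t>\eps\}$. In particular, it is an FBMH of $(M,g)$ contained in $U$, with the same area.
\end{proposition}

The tilt estimate in Part II below is of the kind used in \cite{Song} and \cite[Appendix B]{Wang}. Part III takes the place of the varifold maximum principle of Solomon--White \cite{SW}. A similar use of the Sobolev inequality to prove a maximum principle appears in \cite[Lemma 3.19]{YLi}.

\begin{proof}
Constants $C,c>0$ depend only on $(M,g)$ and the collars. Let $\Sigma$ be an FBMH of $(N,h)$ with area at most $\Lambda$. On the collars, let $\sigma\in[0,1]$ be the length of the projection to $T\Sigma$ of the $h$-unit normal of the leaves. For a Lipschitz function $\beta(t)$, the field $X=\beta\theta^{-1}\partial_t$ satisfies
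\begin{equation}\label{eq:div}
\theta\,\dv_\Sigma X=(\beta'+q\beta)\,\sigma^2+\beta fH,\qquad |q|\le C_0,
\end{equation}
where $H$ is as in \eqref{eq:collar} and $C_0$ does not depend on $\theta$; see \S\ref{app:div}. The first variation formula reads
\begin{equation}\label{eq:first}
\int_\Sigma\dv_\Sigma X=\int_{\partial\Sigma}h(X,\nu_N).
\end{equation}

\smallskip
\noindent\textbf{Part I:} \emph{$\Sigma$ is not contained in $\{t<\delta\}$.}

If it were, take $\beta=e^{C_0t}$. The left side of \eqref{eq:first} would be positive by \eqref{eq:div} and \eqref{eq:H}, and the right side would be non-positive by \eqref{eq:trunc}.

\smallskip
\noindent\textbf{Part II:} \emph{For $\eps<r<\delta/2$,}
\begin{equation}\label{eq:tilt}
\frac1r\int_{\Sigma\cap\{r<t<2r\}}|\nabla^\Sigma t|^2\le C\eps\Lambda+C\int_{\Sigma\cap\{t\le2r\}}t .
\end{equation}

Let $b(t)=\min\{1,\eps\int_a^t\theta\}$ on $[a,r]$, let $b(t)=2-t/r$ on $[r,2r]$, and let $b=0$ elsewhere. The hypothesis on $\theta$ gives $b(r)=1$, so $b$ is Lipschitz. With $\beta=e^{-C_0t}b$, the field $X$ is tangent to $\partial N$. Hence \eqref{eq:div} and \eqref{eq:first} give
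\[
0\le\int_\Sigma\theta^{-1}e^{-C_0t}\big(b'\sigma^2+bfH\big).
\]
On $\{t<r\}$ we have $\theta^{-1}b'\sigma^2\le\eps$. On $\{r<t<2r\}$ we have $\theta=1$, $b'=-1/r$ and $|\nabla^\Sigma t|=\sigma/f$. Together with \eqref{eq:H} and $\theta\ge1$, this proves \eqref{eq:tilt}.

\smallskip
\noindent\textbf{Part III:} \emph{$\Sigma$ misses $\{t\le\eps\}$ if $\eps$ is small.}

Suppose that there are counterexamples $\Sigma_k\subset(N_k,h_k)$ with $\eps_k\to0$. By Part I and connectedness, $t$ takes every value in $[\eps_k,\delta]$ on $\Sigma_k$. Let $\mu_k$ be the image under $t$ of the area measure of $\Sigma_k$. Along a subsequence, $\mu_k$ converges weakly to a finite measure $\mu$ on $[0,\delta]$. Put
\[
m(r)=\mu\big((0,r]\big).
\]
A possible atom at $0$ is left out, so $m(r)\to0$ as $r\to0$.

Fix $0<r<\delta/2$. The atom does not contribute to the integral of $t$ either. So by upper semicontinuity,
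\[
\limsup_k\int_{[0,2r]}t\,d\mu_k\le2r\,m(2r),\qquad\limsup_k\mu_k([r,2r])\le m(2r).
\]
Therefore \eqref{eq:tilt} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:L1}
\limsup_k\ \frac1r\int_{\Sigma_k\cap\{r<t<2r\}}|\nabla^{\Sigma_k}t|\le C\,m(2r).
\end{equation}

The part of $\Sigma_k$ in $\{t>\eps_k\}$ is minimal in $(M,g)$, with free boundary on $\partial M$. So every Lipschitz function $\chi\ge0$ with compact support in this part satisfies the Sobolev inequality
\begin{equation}\label{eq:sobolev}
\Big(\int_{\Sigma_k}\chi^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le C\int_{\Sigma_k}\big(|\nabla^{\Sigma_k}\chi|+\chi\big);
\end{equation}
see \S\ref{app:sobolev}. For $0<r'<r/2$, take $\chi=\chi(t)$ equal to $1$ on $[2r',r]$, equal to $0$ outside $[r',2r]$, and linear in between. Let $k\to\infty$, using \eqref{eq:L1} at the scales $r'$ and $r$, and then let $r'\to0$. We obtain
\[
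m(r)^{\frac{n-1}n}\le C\,m(2r).
\]
Since $m(2r)\to0$, for all small $r$ this gives
\[
m(r)\le C\,m(2r)^{\frac1{n-1}}\,m(2r)\le2^{-n-1}m(2r).
\]
By iteration, $m(r)=O(r^{n+1})$ as $r\to0$.

On the other hand, let $\eps_k<r$, and let $v(\tau)$ be the area of $\Sigma_k\cap\{|t-3r/2|<\tau\}$, for $0<\tau\le r/2$. It is positive because $\Sigma_k$ meets $\{t=3r/2\}$. Approximating the indicator function of this set in \eqref{eq:sobolev} gives $v^{(n-1)/n}\le C(v'+v)$ for almost every $\tau$. So the increasing function $(e^\tau v)^{1/n}$ has derivative at least $c$ almost everywhere. Hence $\mu_k([r,2r])\ge cr^n$, and in the limit $m(2r)\ge cr^n$. This contradicts $m(r)=O(r^{n+1})$.
\end{proof}

\subsection{Notation and results from min-max theory}
Let $(N,h)$ be a compact connected Riemannian $(n+1)$-manifold with smooth boundary. Give the space of finite perimeter sets in $N$ the $L^1$ topology. The map $E\mapsto\partial E$ is a double covering onto the component of zero in the space of relative mod 2 cycles, and the class of this covering is the generator used to define sweepouts. The widths of \cite{Gro,Guth,LMN} can therefore be described as follows.

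A \emph{$p$-sweepout} consists of a finite complex $Y$, a double cover $\widetilde Y\to Y$ whose class $\lambda\in H^1(Y;\mathbb Z_2)$ satisfies $\lambda^p\ne0$, and a continuous family of finite perimeter sets $E(y)$, $y\in\widetilde Y$, with $E(-y)=N\setminus E(y)$. Here $-y$ is the other point in the fiber of $y$. We require \emph{no concentration of mass}: the perimeter of $E(y)$ in balls of radius $r$ tends to $0$ with $r$, uniformly in $y$ and in the center. The \emph{$p$-width} is
\[
\omega_p(N,h)=\inf_{p\text{-sweepouts}}\ \sup_y\ \Per_h(E(y)).
\]

\begin{theorem}[{\cite[Proposition 7.3]{GLWZ}}, building on \cite{LZ}]\label{thm:minmax}
Let $3\le n+1\le7$ and $p\ge1$. There are pairwise disjoint FBMHs $\Sigma_1,\dots,\Sigma_l$ of $(N,h)$ and positive integers $m_i$ such that $\omega_p(N,h)=\sum_im_i|\Sigma_i|$.
\end{theorem}

The second result is the free boundary form of the theorem of Marques--Neves \cite{MN}. It is needed only when there is nothing to cut along.

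\begin{theorem}[{\cite[Corollary 1.3]{LZ}}]\label{thm:LZ}
Let $3\le n+1\le7$. Then $(N,h)$ contains either $n+1$ pairwise disjoint FBMHs or infinitely many FBMHs.
\end{theorem}

The following is the usual Lusternik--Schnirelmann argument \cite{Gro,Guth,LMN}.

\begin{lemma}\label{lem:LS}
Let $N\subset N'$ be compact connected $(n+1)$-manifolds with smooth boundary, with metrics $h$ and $h'$. Let $\mathfrak m$ be an absolutely continuous probability measure on $N'$, and let $d>0$. Suppose that
\[
\Per_{h'}(E)\ge\Per_h(E\cap N)+d\qquad\text{whenever }\ \tfrac13\le\mathfrak m(E)\le\tfrac23,
\]
where the perimeters are taken in $\Int N'$ and $\Int N$ respectively. Then $\omega_{p+1}(N',h')\ge\omega_p(N,h)+d$.
\end{lemma}

\begin{proof}
Take a $(p+1)$-sweepout of $N'$. The function $z(y)=\mathfrak m(E(y))-\frac12$ is continuous and odd. Subdivide $Y$ so that $|z|$ oscillates by less than $\frac16$ on each simplex. Let $Y_1$ be the union of the closed simplices on which $|z|$ has a zero, and $Y_2$ the union of the other closed simplices. The sign of $z$ trivializes the cover over $Y_2$, so $\lambda|_{Y_2}=0$. As $\lambda^{p+1}\ne0$ on $Y_1\cup Y_2$, we have $\lambda^p|_{Y_1}\ne0$. Thus the sets $E(y)\cap N$ over $Y_1$ form a $p$-sweepout of $N$, and the hypothesis applies to each of these $E(y)$.
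\end{proof}

\subsection{Widths of manifolds with long necks}
For the upper bound we use a polynomial sweepout, as in \cite{Guth,MN,Song}.

\begin{lemma}\label{lem:upper}
For each $\eta>0$ there are $\delta_1\in(0,\delta)$ and $C_\eta>0$ such that, for all $\eps<\delta_1$, every $\eps$-stretching $h$, every truncation $N$ and all $p$,
\[
\omega_p(N,h)\le p(A+\eta)+C_\eta .
\]
\end{lemma}

\begin{proof}
Choose $\delta_1$ so that every component of every leaf in $\{t\le\delta_1\}$ has area at most $A+\eta$. Cover the compact set $\{t\ge\delta_1\}$ by finitely many coordinate balls $B_i$ of $\wM$, so small that the level sets of the first coordinate in each have area at most $\eta$. Divide $U$ into the components of $\{t<\delta_1\}$ and the sets
\[
\big(\{t\ge\delta_1\}\cap B_i\big)\setminus\bigcup_{j<i}B_j .
\]
The interfaces between these pieces lie in $\{t\ge\delta_1\}$, where $h=g$. Let $C_\eta$ be their total area.

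Define $u$ to be $t$ on the pieces of the first kind and the first coordinate on the others. Add a constant on each piece so that different pieces have disjoint ranges. Then every level set of $u$ has $h$-area at most $A+\eta$.

For $Q$ in the unit sphere $\mathbb S^p$ of the real polynomials of degree at most $p$, put $E(Q)=N\cap\{Q\circ u<0\}$. Level sets of $u$ have zero volume, so this family is continuous and $E(-Q)$ is the complement of $E(Q)$. The boundary of $E(Q)$ in $\Int N$ lies in the union of the interfaces and at most $p$ level sets. These have uniformly small area in small balls, so mass does not concentrate. We have constructed a $p$-sweepout over $\mathbb{RP}^p$ with the stated bound.
\end{proof}

The lower bound is strict because we stretch along leaves of area greater than $A$.

\begin{lemma}\label{lem:gap}
Let $0<\eps<\delta$, and let $I\subset(\eps/2,\eps)$ be a closed interval of positive length. There is $\Theta$ with the following property. If $h$ is an $\eps$-stretching with $\theta\ge\Theta$ on $I$, and $N\subset N'$ are truncations with $T_1\times I\subset N'\setminus N$, then
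\[
\omega_{p+1}(N',h)>\omega_p(N,h)+A\qquad\text{for all }p\ge1 .
\]
\end{lemma}

\begin{proof}
Let $dx$ be the area element of $g_{\eps/2}$ on $T_1$, and let $A'$ be its total mass. Since $H>0$, the area element of $g_t$ increases strictly with $t$. So $\kappa:=(A'-A)/3$ is positive. Let $K=T_1\times I$, and let $\mathfrak m$ be the probability measure on $K$ proportional to $dx\,dt$. By Lemma \ref{lem:LS}, it suffices to prove, for large $\Theta$, that
\[
\Pi:=\Per_h(E;\Int K)\ge A+\kappa\qquad\text{whenever }\ \tfrac13\le\mathfrak m(E)\le\tfrac23 .
\]

Suppose instead that $\Pi<A+\kappa$, so that $\Pi<A'$. Let $v(t)$ be the $dx$-measure of the slice of $E$ at height $t\in I$. The projection $(K,h)\to(T_1,g_{\eps/2})$ does not increase $n$-dimensional area. Hence
\begin{equation}\label{eq:osc}
|v(t_1)-v(t_2)|\le\Pi\qquad\text{for almost all }t_1,t_2\in I .
\end{equation}
On $K$ we have $|\nabla^ht|_h\le C/\Theta$. The relative isoperimetric inequality on the connected manifold $T_1$ and the coarea formula then give
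\begin{equation}\label{eq:iso}
\int_I\min\{v,A'-v\}\,dt\le\frac{C\,\Pi}{\Theta}\le\frac{CA'}{\Theta}.
\end{equation}
If $v\ge\kappa$ almost everywhere, then $A'-v\le(A'/\kappa)\min\{v,A'-v\}$. Since $\int_I(A'-v)\ge A'|I|/3$, this contradicts \eqref{eq:iso} for large $\Theta$. So $v<\kappa$ on a set of positive measure. The same argument for the complement of $E$ shows that $v>A'-\kappa$ on a set of positive measure. Now \eqref{eq:osc} gives $\Pi\ge A'-2\kappa=A+\kappa$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $M$ has only finitely many FBMHs, and let $a_1,\dots,a_J$ be their areas. By Theorem \ref{thm:minmax}, $J\ge1$. Let $U$ be a core. By Proposition \ref{prop:frankel}, any two FBMHs in $U$ intersect. If $T=\emptyset$, then $U=M$, and this contradicts Theorem \ref{thm:LZ}. So $T\ne\emptyset$, and Section \ref{sec:confined} applies.

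\smallskip
\noindent\emph{Choice of constants.}
The integer multiples of $a_1,\dots,a_J$ form a closed discrete set. Choose $\gamma>0$ so that none of them lies in any of the intervals
\[
(kA,\,kA+\gamma),\qquad k=1,\dots,J .
\]
Put $\eta=\gamma/(2J)$, and let $\delta_1$ and $C_\eta$ be given by Lemma \ref{lem:upper}. Choose an integer $\ell$ with $\ell\gamma/2>A+\eta+C_\eta$, and set
\begin{equation}\label{eq:Lambda}
P=\ell J+1,\qquad\Lambda=P(A+\eta)+C_\eta<\ell\,(JA+\gamma).
\end{equation}
Fix $\eps<\min\{\eps_0,\delta_1\}$, where $\eps_0$ is given by Proposition \ref{prop:confine} for this $\Lambda$.

\smallskip
\noindent\emph{The manifolds.}
Take disjoint closed intervals $I_1,\dots,I_P\subset(\eps/2,\eps)$ of positive length, with $I_{p+1}$ to the left of $I_p$. Choose an $\eps$-stretching $h$ with $\theta$ so large on these intervals that Lemma \ref{lem:gap} applies to each of them and $\int_{I_1}\theta\ge1/\eps$. Let $N_p$ be a truncation at $\min I_p$ which, for $p<P$, lies in $\{t>\max I_{p+1}\}$. Then $N_1\subset\dots\subset N_P$. Put $w_p=\omega_p(N_p,h)$. By Lemmas \ref{lem:upper} and \ref{lem:gap},
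\begin{equation}\label{eq:w}
w_p\le\Lambda\quad(p\le P),\qquad w_{p+1}>w_p+A\quad(p<P).
\end{equation}

By Theorem \ref{thm:minmax}, $w_p$ is a sum of multiples of the areas of pairwise disjoint FBMHs of $(N_p,h)$. Each of these has area at most $\Lambda$. By Proposition \ref{prop:confine}, they are FBMHs of $(M,g)$ contained in $U$, and by Proposition \ref{prop:frankel} there is only one of them. Thus \emph{each $w_p$ is an integer multiple of some $a_j$.}

\smallskip
\noindent\emph{Counting.}
This step is a simpler variant of Song's arithmetic lemma. Let $1\le p\le P-J$. Among the $J+1$ numbers $w_p,\dots,w_{p+J}$, two are multiples of the same $a_j$, say $w_i$ and $w_{i+k}$ with $1\le k\le J$. Their difference is a multiple of $a_j$ and exceeds $kA$ by \eqref{eq:w}, so it is at least $kA+\gamma$. Using \eqref{eq:w} for the other $J-k$ steps, we get
\[
w_{p+J}\ge w_p+JA+\gamma .
\]
Summing over $p=1,J+1,\dots,(\ell-1)J+1$ gives $w_P\ge\ell(JA+\gamma)$. By \eqref{eq:Lambda} this exceeds $\Lambda$, which contradicts \eqref{eq:w}.
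\end{proof}

\appendix
\section{Computations in the proof of Proposition \ref{prop:confine}}\label{sec:app}

\subsection{Proof of \eqref{eq:div}}\label{app:div}
Write $h=g_t+\alpha^2$, where $\alpha=f\theta\,dt$ is a unit one-form and $g_t$ is viewed as a tensor that annihilates $\partial_t$. For $X=\beta\theta^{-1}\partial_t$ we have $\mathcal L_X(\theta\,dt)=d\beta$. Hence
\[
\frac\theta2\,\mathcal L_Xh=\frac\beta2\,\partial_tg_t+\Big(\beta'+\beta\,\frac{\partial_tf}f\Big)\alpha^2 .
\]
The trace of the left side over $T\Sigma$ is $\theta\dv_\Sigma X$, and the trace of $\alpha^2$ is $\sigma^2$. Let $\xi$ be the projection of a unit normal of $\Sigma$ to the tangent space of the leaf, so that $g_t(\xi,\xi)=\sigma^2$. Then
\[
\tfrac12\tr_\Sigma\partial_tg_t=fH-\tfrac12\,\partial_tg_t(\xi,\xi).
\]
This proves \eqref{eq:div} with $C_0=\sup\big(|\partial_tf|/f+\frac12|\partial_tg_t|_{g_t}\big)$, the supremum being taken over $T\times[0,\delta]$.

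\subsection{Proof of \eqref{eq:sobolev}}\label{app:sobolev}
Embed $\wM$ isometrically in a Euclidean space. A minimal hypersurface $\Sigma$ of $M$ then has Euclidean mean curvature bounded by a constant depending only on the embedding. The Michael--Simon inequality \cite{MS}, with the boundary term obtained by cutting off near $\partial\Sigma$, gives
\[
\Big(\int_\Sigma\chi^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le C\int_\Sigma\big(|\nabla^\Sigma\chi|+\chi\big)+C\int_{\partial\Sigma}\chi
\]
for compactly supported Lipschitz functions $\chi\ge0$. Fix a smooth vector field $Z$ on $M$ that equals the outer unit normal on $\partial M$. If $\Sigma$ has free boundary on $\partial M$, the first variation formula gives
\[
\int_{\partial\Sigma}\chi=\int_\Sigma\dv_\Sigma(\chi Z)\le C\int_\Sigma\big(|\nabla^\Sigma\chi|+\chi\big),
\]
and \eqref{eq:sobolev} follows. Touching points play no role in either formula.

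\end{document}
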